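# Cosmological Implications of a Cubic Volume: Universal Bounds on Moduli Masses in Type IIB Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cosmological moduli problem rests on the expectation that some modulus is not much heavier than the gravitino. We prove this, with explicit constants, for two classes of Minkowski vacua of large volume type IIB supergravity. The constants hold for any number of Kähler moduli and any intersection numbers. If supersymmetry is broken by the Kähler moduli, the dilaton or canonical singlets, then for every superpotential the lightest scalar has $m\le\sqrt3\,m_{3/2}$, and the lightest scalar other than the massless Kähler axions has $m\le 2.02\,m_{3/2}$. If supersymmetry is broken in an arbitrary hidden sector, a single surviving Kähler axion forces $m\le 2|1-\epsilon|\,m_{3/2}\le4m_{3/2}$, provided the moduli appearing in the superpotential have a common fractional F term $\epsilon\, m_{3/2}$. This proviso is automatic when only one divisor appears. The bounds survive where the curvature of moduli space is arbitrarily large.

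## 1. Introduction

Supersymmetry ties the masses of many scalars to the gravitino mass. For moduli, which decay only through very weak couplings, this is dangerous: a light modulus dominates the early universe and decays too late for nucleosynthesis. Banks, Kaplan and Nelson [1] argued that this happens whenever supersymmetry is broken by fields with gravitational strength interactions, unless $m_{3/2}\gtrsim3\times10^4$ GeV (see also [2]). The purpose of this paper is to replace the estimate $m\sim m_{3/2}$ in their argument by a theorem, in type IIB orientifolds and F-theory, and to extend it to models which escape their argument.

The estimate assumes that the coefficients in the Kähler potential are of order one in Planck units. Later work [3] expressed the average mass of the sGoldstinos through the curvature of field space. On this basis Acharya, Kane and Kuflik [4] conjectured that string vacua always contain a modulus with $m\lesssim m_{3/2}$. They noted two loopholes, among others: the curvature might be large, or the moduli might be stabilized by physics unrelated to supersymmetry breaking.

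Both loopholes are real. Calabi–Yau moduli spaces have unbounded curvature, and heterotic Kähler moduli can be made arbitrarily heavy relative to the gravitino [5]. In racetrack models the volume modulus can be heavy while the gravitino is light [6]. The strongest assumption-free bound of this kind known to us is that of Covi et al. [5], who showed that the average sGoldstino mass is at most $\sqrt3\,m_{3/2}$ in orientifolds with *two* Kähler moduli. (The recent bounds of [7] compare moduli with the Kaluza–Klein scale instead.)

There is also a less obvious gap. When there are many Kähler moduli, the superpotential often leaves some axions massless. A bound on the lightest scalar is then empty. What is needed is a bound on the lightest scalar orthogonal to these axions, whose mass we call $m_*$.

It is useful to distinguish two kinds of model. In Moduli Breaking (MB) models, the F terms lie in the Kähler moduli, the dilaton, or singlets with canonical kinetic terms. In Hidden Breaking (HB) models, supersymmetry is broken by an arbitrary sector, whose own scalars may be very heavy. The latter class includes the flat space mechanisms favored in [1].

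In Section 2 we study MB models. We show that the curvature, although unbounded, can only become large with the sign which *lowers* the sGoldstino mass. For every superpotential, the two lightest real scalars obey

$$m_1^2+m_2^2\le 6\,m_{3/2}^2 ,\tag{1.1}$$

and, however many axions are massless,

$$m_*\le 2.02\,m_{3/2}.\tag{1.2}$$

The Riemann tensor of this moduli space is known [8, 9, 10], and a square was already completed in the sGoldstino mass in [9]. Our curvature identity is a rearrangement of that tensor, which we derive from the beginning. It extends the bound of [5] to any number of moduli, and it retains the extra information needed for (1.2).

In Section 3 we turn to HB models with at least one massless Kähler axion. That the accompanying saxion should be light was argued in [11]. Its mass has been computed near supersymmetric configurations, where it is $\sqrt2\,m_{3/2}$ or $2m_{3/2}$ depending on the uplift [12, 13, 14]. Away from such configurations, the known formula involves the unbounded couplings [14]. We show that if the moduli in the superpotential have a common fractional F term $\epsilon\,m_{3/2}$, then at *every* Minkowski stationary point

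$$m_*\le 2|1-\epsilon|\,m_{3/2}\le 4\,m_{3/2}.\tag{1.3}$$

Section 4 gives the consequences for nucleosynthesis. The mass bounds are exact statements about the supergravity Lagrangians specified below. The cosmological step needs the usual further assumptions, which we state there.

## 2. MB: Models in which the moduli break supersymmetry

### 2.1 The geometry of the Kähler moduli

We set the reduced Planck mass $M_P$ to one. At large volume the Kähler potential of an O3/O7 orientifold without odd moduli, or of an F-theory compactification, is [15]

$$K=\mathcal K(T+\bar T)+\hat K(X,\bar X),\qquad \mathcal K=-2\ln\mathcal V,\qquad \mathcal V=\tfrac16\kappa(J,J,J),\qquad {\rm Re}\,T_i=\frac{\partial\mathcal V}{\partial J^i}.\tag{2.1}$$

Here $J$ is the Kähler class and $\kappa$ the intersection form. The fields $X^A$ include the dilaton, the complex structure moduli and any hidden sector. Charged fields with vanishing expectation values do not mix with these and are dropped, and we assume there are no D terms. The superpotential $W(T,X)$ is arbitrary. We consider stationary points with $V=0$ and $W\neq0$.

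Define $t=J/2\mathcal V$ and $\varphi(t)=-\ln[\kappa(t,t,t)/6]$. Then $\sigma_i\equiv T_i+\bar T_i=-\partial_i\varphi$ and $\mathcal K=-\varphi+\ln 8$. Since $\sigma_it^i=3$, it follows that

$$\frac{\partial\mathcal K}{\partial\sigma_i}=-t^i,\qquad \frac{\partial\sigma_i}{\partial t^j}=-\varphi_{ij}.\tag{2.2}$$

Thus $\mathcal K$ is the Legendre transform of $\varphi$.

Let $\varphi_n$ be the $n$-th derivative of $\varphi$ at the vacuum, regarded as a multilinear form on divisor classes. The Hodge index theorem makes $\varphi_2$ positive definite. We define an inner product and a commutative product by

$$(u,v)=\varphi_2(u,v),\qquad (u\circ v,w)=\varphi_3(u,v,w).$$

Both are extended bilinearly to complex classes, and $|u|^2=(u,\bar u)$. Homogeneity of the volume gives

$$\varphi_1(u)=-(t,u),\qquad (t,t)=3,\qquad t\circ u=-2u,\qquad \varphi_4(t,\cdot,\cdot,\cdot)=-3\varphi_3 .\tag{2.3}$$

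The volume is moreover a *cubic*, so the fourth derivative of $e^{-\varphi}$ vanishes:

$$\begin{aligned}\varphi_4(u,v,w,z)={}&-\sum_4\varphi_3(u,v,w)\,(t,z)+\sum_3(u,v)(w,z)\\&-\sum_6(u,v)(t,w)(t,z)+(t,u)(t,v)(t,w)(t,z).\end{aligned}\tag{2.4}$$

Each sum runs over the indicated number of distinct arrangements. We will use nothing else about the compactification. In particular we assume no bound on $\varphi_3$, which diverges when a divisor shrinks to a point.

We label a displacement $\delta T_i=\varphi_{ij}u^j$ by the class $u$. By (2.2), the displacement $\delta\sigma_i=\varphi_{ij}u^j$ changes $t$ by $-u$. Differentiating (2.2) repeatedly, we find the derivatives of $\mathcal K$ with respect to $\sigma$:

$$\mathcal K_1(u)=-(t,u),\qquad \mathcal K_2=\varphi_2,\qquad \mathcal K_3=\varphi_3,\qquad \mathcal K_4=-\varphi_4+\sum_3(u\circ v,w\circ z).\tag{2.5}$$

Finally, let $G=K+\ln|W|^2$, so that $m_{3/2}^2=e^G$. The Goldstino vector $G^I$ has squared length 3. Its Kähler moduli part is the class

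$$F=Y-t,\qquad Y^i=\overline{\partial\ln W/\partial T_i}.\tag{2.6}$$

### 2.2 The curvature is bounded on one side

We use the convention $R_{I\bar JK\bar L}=K_{I\bar JK\bar L}-K_{IK\bar M}K^{\bar MN}K_{N\bar J\bar L}$. Contracting with $F$ and using (2.5),

$$R(F)=\mathcal K_4(F,\bar F,F,\bar F)-|F\circ F|^2=-\varphi_4(F,\bar F,F,\bar F)+2|F\circ\bar F|^2 .\tag{2.7}$$

The negative square has cancelled. For heterotic moduli the Kähler potential is $\varphi$ itself and no such cancellation occurs. This is the origin of the difference between the two theories.

Introduce

$$x=|F|^2,\qquad Q=(F,F),\qquad Z=(t,F),\qquad P=F\circ\bar F,\qquad b={\rm Re}(\bar ZF).$$

The classes $P$ and $b$ are real. Equation (2.4) gives

$$\varphi_4(F,\bar F,F,\bar F)=-4(P,b)+2x^2+|Q|^2-4x|Z|^2-2{\rm Re}(Q\bar Z^2)+|Z|^4 .$$

Since $2|b|^2=x|Z|^2+{\rm Re}(Q\bar Z^2)$, we obtain

$$R(F)=2|P+b|^2-2x^2-|Q|^2+3x|Z|^2+{\rm Re}(Q\bar Z^2)-|Z|^4 .$$

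Now let a prime denote the component orthogonal to $t$, and put

$$n=|F'|^2=x-\tfrac13|Z|^2,\qquad q=(F',F')=Q-\tfrac13Z^2 .$$

By (2.3), $(t,P+b)=|Z|^2-2x$, so

$$|P+b|^2=\tfrac13(2x-|Z|^2)^2+|P'+b'|^2 .$$

On substituting this, and using $2|b'|^2=n|Z|^2+{\rm Re}(q\bar Z^2)$, the $|Z|^4$ terms cancel. What remains is

$$R(F)=\tfrac23x^2-|q|^2+\tfrac23|b'|^2+2|P'+b'|^2 .\tag{2.8}$$

The unbounded couplings occur only in the last square. As $|q|\le n\le x$,

$$R(F)\ \ge\ \tfrac23x^2-n^2\ \ge\ -\tfrac13x^2 .\tag{2.9}$$

As a check, take the volume $t^1t^2t^3$ at $t=(1,1,1)$, where $R(F)=2\sum|F^i|^4$. For $F=(1,i,0)$, the four terms of (2.8) are $\frac83-\frac49+\frac49+\frac43=4$, as they should be.

### 2.3 The sGoldstino mass

At a stationary point with $V=0$ one has the standard relations [3, 9]

$$G^J\nabla_IG_J=-G_I,\qquad V_{I\bar J}=m_{3/2}^2\left(K_{I\bar J}+\nabla_IG_K\nabla_{\bar J}G^K-R_{I\bar JK\bar L}G^KG^{\bar L}\right).\tag{2.10}$$

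The sGoldstinos are the two real displacements along $G^I$ and $iG^I$. The block $V_{IJ}$ drops out of their average squared mass, which is therefore

$$\bar m^2=\left[2-\tfrac13\big(R(F)+\hat R\big)\right]m_{3/2}^2 .\tag{2.11}$$

Here $\hat R$ is the curvature of $\hat K$ contracted with the components $G^A$.

We define MB models precisely by the condition $\hat R\ge0$. It holds when the F terms outside the Kähler sector belong to the dilaton, which has positive $\hat R$, or to canonical singlets, which have $\hat R=0$. Fields without F terms are unrestricted.

Put $\zeta=|Z|/3$. Then $0\le\zeta\le1$ and $3\zeta^2\le x\le3$, and (2.9) gives

$$\bar m^2/m_{3/2}^2\le 2-\tfrac29x^2+\tfrac13(x-3\zeta^2)^2 .$$

The right side is convex in $x$, so it is largest at an endpoint:

$$\bar m^2\le\max\{2,\ 3(1-\zeta^2)^2\}\,m_{3/2}^2\le3m_{3/2}^2 .\tag{2.12}$$

The trace of the mass matrix over any two-plane is at least the sum of its two lowest eigenvalues. This proves (1.1). *In every MB model the lightest scalar has $m\le\sqrt3\,m_{3/2}$.*

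The constant cannot be improved. For the volume $t^1t^2(t^1+t^2)$ at $t^1=t^2$, take $F$ real, odd under the exchange of the two moduli, and with $x=3$. Symmetry gives $b=P'=0$, so $R=-3$ and $\bar m^2=3m_{3/2}^2$. Superpotentials saturating the two-modulus bound are constructed in [5].

Stability requires $\bar m^2\ge0$, so every stable MB vacuum has $-3\le R(F)\le6$. The curvature along the Goldstino is thus of Planck size, as assumed in [1, 4], even when other components are enormous.

### 2.4 Removing the axions

Let $L$ be the space of real classes $k$ such that $W$ is invariant under the constant shift $\delta T_i=i\varphi_{ij}k^j$. The directions $iL$ are exactly massless axions. By definition, $m_*^2$ is the lowest eigenvalue of the mass matrix on their orthogonal complement.

Let $\ell$ be the orthogonal projection of $t$ on $L$, and put $y=|\ell|^2$. Invariance of $W$ says that $Y$ is orthogonal to $L$. By (2.6), the projection of $F$ on $L$ is then $-\ell$.

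The two unit sGoldstino directions therefore have a total squared overlap $y/3$ with the axions. Taking the trace of the mass matrix over these two directions gives

$$2\bar m^2\ \ge\ \left(2-\tfrac13y\right)m_*^2 .\tag{2.13}$$

Since $y\le3$, this already shows $m_*^2\le6m_{3/2}^2$. We can do better, because a large overlap with the axions forces $\zeta$ to be large, and this lowers $\bar m$.

The class $Y=F+t$ lies in the complexification of $L^\perp$, and the projection of $t$ on $L^\perp$ has squared length $3-y$. For $Y\ne0$, the Cauchy–Schwarz inequality and $x\le3$ give

$$3-y\ \ge\ \frac{|(t,Y)|^2}{|Y|^2}=\frac{|3+Z|^2}{3+x+2{\rm Re}\,Z}\ \ge\ \frac{3+{\rm Re}\,Z}{2}\ \ge\ \tfrac32(1-\zeta).\tag{2.14}$$

For $Y=0$ we have $\zeta=1$, and the final inequality is trivial. Thus $6-y\ge\frac32(3-\zeta)$ in all cases. Combining this with (2.12) and (2.13),

$$\frac{m_*^2}{m_{3/2}^2}\ \le\ \max\left\{\frac{8}{3-\zeta},\ \frac{12(1-\zeta^2)^2}{3-\zeta}\right\}.\tag{2.15}$$

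The first entry is at most 4. The second is largest where $3\zeta^2-12\zeta+1=0$, that is at $\zeta=2-\sqrt{11/3}$, and its value there is less than $4.06$. This proves (1.2). *In every MB model some scalar other than the massless Kähler axions has $m\le2.02\,m_{3/2}$.* We do not claim that this constant is optimal.

### 2.5 Variations

**Strongly curved hidden sectors.** If $\hat R$ is large and negative, (2.11) is of no use. We can instead vary the Kähler moduli alone, along $F$ and $iF$, provided $x>0$.

Let $\mu$ be the operator norm of the mixed block $\nabla_iG_A=\partial_i\partial_A\ln W$, where $i$ refers to the $T$ fields. By the first relation in (2.10), the $T$ components of $F^j\nabla_IG_j$ have length at most $\sqrt x+\mu\sqrt{3-x}$. Its $X$ components have length at most $\mu\sqrt x$. The second relation and (2.9) then bound the average mass of the two trial directions:

$$\bar m_F^2\le\left[1+\frac x3+\mu^2+\left(1+\mu\sqrt{3/x-1}\right)^2\right]m_{3/2}^2 .\tag{2.16}$$

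As in (2.13), $m_*^2\le2\bar m_F^2$. Whatever the hidden sector, the Kähler moduli can all be heavy only if their F terms are small or their fermions mix strongly with that sector.

**The leading $\alpha'$ correction.** A small correction to $K$ might be amplified by the large couplings $\varphi_3$. This does not happen for the correction of [16].

At fixed dilaton it replaces $\mathcal K$ by $h(\mathcal K)=-2\ln(\mathcal V+\hat\xi)$. With $\delta=\hat\xi/\mathcal V$, the derivatives of $h$ obey $h_1=1+O(\delta)$ and $h_2,h_3,h_4=O(\delta)$. The new metric is $h_1(u,v)+h_2(t,u)(t,v)$. The third derivative, contracted twice with $F$, has the component $h_1(F\circ F)'-2h_2ZF'$ orthogonal to $t$.

The cross term in the square of this component contributes $+4h_2(P,b)$ to the curvature. The fourth derivative contributes $-4h_2(P,b)$. These cancel, and the new curvature is $h_1R(F)+E$, with

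$$\begin{aligned}E={}&\tfrac43h_1|Q|^2+h_2\left[2x^2+|Q|^2+\tfrac83{\rm Re}(Q\bar Z^2)\right]+h_3\left[4x|Z|^2+2{\rm Re}(Q\bar Z^2)\right]+h_4|Z|^4\\&-\frac{4h_2^2\,n|Z|^2}{h_1}-\frac{\left|(2h_1+3h_2)Q+(2h_2+3h_3)Z^2\right|^2}{3h_1+9h_2}.\end{aligned}\tag{2.17}$$

This contains no intersection numbers and vanishes at $\delta=0$. Since $|Q|\le x$ and $|Z|^2\le3x$, we have $E=O(\delta)\,x^2$ with an absolute constant. Hence

$$\bar m^2\le[3+O(\delta)]\,m_{3/2}^2,\qquad m_*^2\le[6+O(\delta)]\,m_{3/2}^2,$$

uniformly in the topology and in the point of the Kähler cone.

**Gauged shift symmetries.** Suppose a heavy vector multiplet eats the axion along a constant vector $c_i$, and no charged field condenses. Integrating it out extremizes $\mathcal K$ along $c$, which imposes $c_it^i=0$. The result is the Legendre transform of $\varphi$ restricted to this hyperplane. The restricted volume is again a cubic with positive $\varphi_2$, so our bounds apply to the low energy theory unchanged.

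## 3. HB: Models in which supersymmetry is broken elsewhere

### 3.1 The saxion potential

We now place no condition on $\hat K$, but suppose that at least one Kähler axion survives, so that $L\neq0$. We also allow an uplifting term

$$V_{\rm up}=v_0\,e^{(1-\beta)\mathcal K},\qquad v_0\ge0,\qquad 0\le\beta\le1 .\tag{3.1}$$

The coefficient $v_0$ may depend on $X$ and on the moduli which appear in $W$. This term describes, for instance, a hidden field at the origin whose kinetic term is proportional to $e^{\beta\mathcal K}$. A warped antibrane has $\beta=1/3$ [12]. We write $U$ for the vacuum value of $V_{\rm up}/m_{3/2}^2$. Vanishing of the total vacuum energy requires

$$|F|^2+G^AG_A+U=3.\tag{3.2}$$

Consider the saxion displacement $\delta\sigma_i=\lambda\varphi_{ij}k^j$ with $k\in L$, holding the other fields fixed. By holomorphy, $W$, $Y^i$ and $G_A$ are constant along this line. So is $\sigma_iY^i$, because $Y$ is orthogonal to $L$. Using $|F|^2-3=\varphi_{ij}Y^i\bar Y^j-2{\rm Re}(\sigma_iY^i)$, we find

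$$\frac{V}{e^K|W|^2}={\rm const}+\varphi_{ij}(t(\lambda))\,Y^i\bar Y^j+U\,e^{-\beta[\mathcal K(\lambda)-\mathcal K(0)]}.\tag{3.3}$$

From (2.2) and (2.5),

$$t(\lambda)=t-\lambda k-\tfrac12\lambda^2\,k\circ k+\dots,\qquad \mathcal K(\lambda)=\mathcal K(0)-\lambda(t,k)+\tfrac12\lambda^2|k|^2+\dots$$

Stationarity therefore requires

$$(Y\circ\bar Y,k)=\beta U\,(t,k)\qquad\text{for all }k\in L.\tag{3.4}$$

The kinetic term is $\frac14|k|^2(\partial\lambda)^2$. Since $V$ and its first derivative vanish, the prefactor $e^K|W|^2$ need not be differentiated. The mass in the direction $k$ is then given by

$$\frac{|k|^2\,m^2(k)}{2m_{3/2}^2}=\varphi_4(Y,\bar Y,k,k)-(Y\circ\bar Y,k\circ k)-\beta U|k|^2+\beta^2U(t,k)^2 .\tag{3.5}$$

Saxion directions are orthogonal to the axions, so $m_*^2\le m^2(k)$ for every nonzero $k\in L$.

### 3.2 Universal F terms

The superpotential depends on the combinations $T_D=D^iT_i$ with $D\in L^\perp$. Up to a common phase, the F term of $T_D$ is $m_{3/2}(D,F)$, while $T_D+\bar T_D=(D,t)$. Our one assumption is that these are proportional:

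$$(D,F)=-\epsilon\,(D,t)\qquad\text{for all }D\in L^\perp ,\tag{3.6}$$

for some complex number $\epsilon$. It holds in three familiar situations.

1. If the moduli in $W$ are frozen supersymmetrically, as in the heavy limit of [6], it holds with $\epsilon=0$.
2. For stabilization by one exponential per divisor, it holds at leading order in $1/\ln(M_P/m_{3/2})$, with $\epsilon$ of that order [12].
3. If $W$ depends on the Kähler moduli through a single effective divisor, as in [13], it is no assumption at all, whatever the function $W(T_D,X)$.

Put $d=t-\ell$ and $s=|d|^2=3-y$. Then (3.6) says

$$Y=(1-\epsilon)\,d .$$

If $Y=0$, then $|F|^2=3$, so $U=0$ by (3.2), and the saxions are massless by (3.5). We may then take $\epsilon=1$, and (1.3) holds.

Otherwise $s>0$. Since $|F|^2=y+|\epsilon|^2s\le3$, we have $|\epsilon|\le1$. Define

$$\omega=|1-\epsilon|^2\le4,\qquad \eta=\beta U/\omega\ge0 .$$

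The stationary points fall into two branches.

**The branch $\ell=0$.** Here $d=t$. By (2.3), $\varphi_4(t,t,k,k)=6|k|^2$ and $(t\circ t,k\circ k)=4|k|^2$. Every saxion direction has

$$m^2(k)=(4\omega-2\beta U)\,m_{3/2}^2\ \le\ 4\omega\,m_{3/2}^2 .\tag{3.7}$$

At $\epsilon=0$ this reproduces the known masses $2m_{3/2}$ for $U=0$ [14], and $\sqrt2\,m_{3/2}$ for $U=3$, $\beta=1/3$ [12].

**The branch $\ell\ne0$.** Now the saxion multiplets take part in supersymmetry breaking, and (3.5) contains the unbounded couplings. We choose the particular direction $k=\ell$.

Let $p=d\circ\ell$. Since $t=d+\ell$ and $t\circ u=-2u$,

$$d\circ d=-2d-p,\qquad \ell\circ\ell=-2\ell-p .$$

Equation (3.4) gives $(p,d)=(d\circ d,\ell)=\eta y$. Also $(p,t)=-2(d,\ell)=0$, so $(p,\ell)=-\eta y$. It follows that

$$(d\circ d,\ell\circ\ell)=|p|^2\ \ge\ \frac{\eta^2y^2}{s}+\frac{\eta^2y^2}{y}=\frac{3\eta^2y}{s},\tag{3.8}$$

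where we kept only the components of $p$ along the orthogonal classes $d$ and $\ell$. The unbounded couplings have again collected into a square which lowers the mass.

The quartic term is fixed by (2.4). Using $s+y=3$,

$$\varphi_4(d,d,\ell,\ell)=2\eta y(s-y)+sy(sy-2).\tag{3.9}$$

We insert (3.8) and (3.9) in (3.5), and note that $sy-2=(y-1)(2-y)$. This gives

$$\frac{m^2(\ell)}{2\omega\,m_{3/2}^2}\ \le\ s(y-1)(2-y)+\eta\,(5-4y+\beta y)-\frac{3\eta^2}{s}.\tag{3.10}$$

Since $\eta\ge0$ and $\beta\le1$, the middle term is at most $\eta(5-3y)$. Maximizing over $\eta$, the right side is at most

$$s\left[(y-1)(2-y)+\frac{(5-3y)^2}{12}\right]=\frac{s}{12}\left[4-3(y-1)^2\right]\ \le\ 1 .\tag{3.11}$$

Thus $m^2(\ell)\le2\omega\,m_{3/2}^2$ on this branch, which is stronger than (3.7).

The two branches together prove (1.3). *If a Kähler axion survives and (3.6) holds, then $m_*\le2|1-\epsilon|\,m_{3/2}$, whatever the hidden sector.* In particular, *if $W$ involves a single effective divisor and there are at least two Kähler moduli, then $m_*\le4m_{3/2}$ with no condition on the F terms.* The factor 2 at $\epsilon\to0$ is optimal, since it is approached in the vacua of [14], where all the other massive scalars are heavier.

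Without an uplifting term, (3.10) says more. It becomes

$$m^2(\ell)\le2\omega\,(y-1)(y-2)(y-3)\,m_{3/2}^2 .\tag{3.12}$$

For $0<y<3$, a stable vacuum therefore requires $1\le y\le2$. The axion multiplets either have $y=0$, or contribute between one third and two thirds of the total $G^IG_I$.

## 4. Light moduli and nucleosynthesis

All of the above bounds are variational. They apply to an eigenstate which overlaps the sGoldstino or the saxion, so they cannot be satisfied by some unrelated light field. Indeed, in a stable vacuum, Markov's inequality puts at least three quarters of the weight of the trial directions (with the axions removed) in states lighter than twice the bound. Tiny axion masses, such as that induced by QCD, perturb the eigenvalues only slightly.

To draw cosmological conclusions we adopt the assumptions of [1]. The light field starts far enough from its minimum to dominate the universe, and its energy is not removed by a late inflation or by adiabatic relaxation [17]. We write its width as

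$$\Gamma=\frac{c}{8\pi}\,\frac{m^3}{M_P^2}.\tag{4.1}$$

The decays must be mostly into visible particles, since otherwise the universe would be filled with dark radiation.

One contribution to $c$ can be bounded by the same geometry. Suppose the standard model gauge kinetic function is $T_D$. A canonically normalized real scalar $\chi$ displaces the moduli by $u\chi/\sqrt2$ with $|u|\le1$. It couples through $\delta T_D/{\rm Re}\,T_D=g\chi$, where

$$|g|^2=\frac{2|(D,u)|^2}{(D,t)^2}\ \le\ \frac{2|D|^2}{(D,t)^2}=2\left[1-\frac{\mathcal V\,\kappa(D,D,J)}{({\rm Re}\,T_D)^2}\right].\tag{4.2}$$

If $\kappa(D,D,J)\ge0$, as for any nef divisor, then $|g|^2\le2$ for every eigenstate. Each gauge boson contributes $|g|^2m^3/64\pi M_P^2$ to the width, so the twelve of them contribute at most 3 to $c$. Other channels are model dependent. If the standard model lives on a small rigid cycle, $c$ can be much larger.

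Nucleosynthesis and the microwave background require a reheating temperature $T_R\gtrsim4$ MeV [18]. With the convention $\Gamma=3H(T_R)$ and $g_*=10.75$, this means $\Gamma\gtrsim2\times10^{-23}$ GeV, or $m\gtrsim10^5\,(3/c)^{1/3}$ GeV. The bound (1.2) then gives

$$m_{3/2}\ \gtrsim\ 5\times10^4\left(\frac3c\right)^{1/3}{\rm GeV}\tag{4.3}$$

for MB models. For the HB models of Section 3, the right side is divided by $|1-\epsilon|$, which can weaken the bound by at most a factor of two.

The number is close to that of [1], but it no longer contains an unknown ratio $m/m_{3/2}$. It also applies to models which break supersymmetry by renormalizable dynamics in flat space, once they are coupled to the moduli as in Section 3 and a Kähler axion is left light. Such an axion is needed if the strong CP problem is to be solved by the Kähler sector.

## 5. Summary

We have shown that the cubic form of the volume bounds the moduli masses of large volume type IIB supergravity, uniformly in the number of moduli and in the intersection numbers. When the Kähler moduli, the dilaton or canonical singlets break supersymmetry, the lightest scalar lies at or below $\sqrt3\,m_{3/2}$. The lightest scalar other than the massless Kähler axions lies below $2.02\,m_{3/2}$. Large curvature, which was a loophole in [1, 4], can only lower the average sGoldstino mass. When supersymmetry is broken elsewhere and the F terms obey (3.6), one light axion is enough to keep a saxion at or below $2|1-\epsilon|\,m_{3/2}$.

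This does not establish the conjecture of [4] for all string vacua. We have not treated string loop or worldsheet instanton corrections to $K$, D term breaking, odd moduli, or saxions with general non-universal F terms. Within the framework studied here, the clear way to avoid a light modulus is to break supersymmetry in a strongly curved hidden sector *and* to give every Kähler axion a large mass, as in [6]. The price is that none of these axions remains to solve the strong CP problem.

## References

[1] T. Banks, D. B. Kaplan and A. E. Nelson, Phys. Rev. D49 (1994) 779, hep-ph/9308292.

[2] G. D. Coughlan, W. Fischler, E. W. Kolb, S. Raby and G. G. Ross, Phys. Lett. B131 (1983) 59; B. de Carlos, J. A. Casas, F. Quevedo and E. Roulet, Phys. Lett. B318 (1993) 447, hep-ph/9308325.

[3] F. Denef and M. R. Douglas, hep-th/0411183; M. Gomez-Reino and C. A. Scrucca, hep-th/0602246.

[4] B. S. Acharya, G. Kane and E. Kuflik, arXiv:1006.3272.

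[5] L. Covi, M. Gomez-Reino, C. Gross, G. A. Palma and C. A. Scrucca, arXiv:0812.3864.

[6] R. Kallosh and A. Linde, hep-th/0411011.

[7] M. Mirbabayi and G. Villadoro, arXiv:2603.09817; F. Bertucci, J. Bonifacio and K. Hinterbichler, arXiv:2608.05273.

[8] R. D'Auria, S. Ferrara and M. Trigiante, hep-th/0401161.

[9] L. Covi, M. Gomez-Reino, C. Gross, J. Louis, G. A. Palma and C. A. Scrucca, arXiv:0804.1073.

[10] D. Farquet and C. A. Scrucca, arXiv:1205.5728.

[11] T. Banks, M. Dine and M. Graesser, hep-ph/0210256. For the obstruction to light axions in supersymmetric vacua, see J. P. Conlon, hep-th/0602233.

[12] K. Choi and K. S. Jeong, hep-th/0611279.

[13] K. Bobkov, V. Braun, P. Kumar and S. Raby, arXiv:1003.1982.

[14] T. Higaki and T. Kobayashi, arXiv:1106.1293.

[15] T. W. Grimm and J. Louis, hep-th/0403067; T. W. Grimm, arXiv:1008.4133.

[16] K. Becker, M. Becker, M. Haack and J. Louis, hep-th/0204254.

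[17] D. H. Lyth and E. D. Stewart, hep-ph/9510204; A. Linde, hep-th/9601083.

[18] S. Hannestad, astro-ph/0403291.
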